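\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Fixed Points and the Essential Dimension of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The essential dimensions of $A_6$, $A_7$ and $S_7$ were found by combining rational connectedness with fixed points of abelian subgroups. We show that this method cannot prove $\ed(S_n)=n-3$ for any $n\ge 36$. Indeed, there are rationally connected $S_n$-varieties of dimension $n-\sqrt{2n}+O(\log n)$ on which every abelian subgroup has a fixed point. In dimension $n-\sqrt{n/2}+O(1)$ we can also remove the obstructions to equivariant maps coming from nilpotent subgroups. In the other direction, if $N$ is even and $n/N$ is a power of $2$, then no Tschirnhaus transformation makes the first $N$ coefficients of the general polynomial depend on fewer than $N/2$ parameters.
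\end{abstract}

\subsection*{Introduction}

We work over $\bbC$. Varieties are irreducible and quasi-projective, and a variety is called rationally connected if a smooth projective model of it is.

Let $V=\bbC^n$ be the permutation representation of $S_n$. A \emph{compression} of $V$ is a dominant equivariant rational map $V\dasharrow X$, where $S_n$ acts faithfully on $X$. The least possible dimension of $X$ is the \emph{essential dimension} $\ed(S_n)$. It counts the parameters that remain when the general polynomial of degree $n$ is simplified by Tschirnhaus transformations \cite{BR}.

A projective variety $X$ that is the target of a compression is rationally connected and has the following properties (see Proposition \ref{prop:down}).
\begin{enumerate}
\item[(A)] Every abelian subgroup of $S_n$ fixes a point of $X$.
\item[(N)] For every nilpotent subgroup $H\subset S_n$ there is an $H$-equivariant rational map $V\dasharrow X$.
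\item[(C)] For every abelian subgroup $A\subset S_n$, the fixed locus $X^A$ contains a rationally connected subvariety stable under the centralizer of $A$.
\end{enumerate}
Each of (N) and (C) implies (A). Property (N), applied to the Sylow subgroups, also implies that every twist of $X$ by an $S_n$-torsor has a zero-cycle of degree $1$.

The central question is whether $\ed(S_n)=n-3$ for all $n\ge5$. One would like to prove this by showing that no faithful rationally connected $S_n$-variety of smaller dimension has the properties above. Our main theorem says that such varieties exist.

\begin{thm}\label{thm:main}
Let $N\ge3$ and $n\ge N(N+1)/2$.
\begin{enumerate}
\item[(i)] There is a faithful rationally connected $S_n$-variety of dimension
\[ n-N+\lceil\log_2N\rceil+1 \]
all of whose equivariant projective models satisfy \textup{(A)}.
\item[(ii)] There is a faithful rationally connected $S_n$-variety of dimension
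\[ n-\lceil N/2\rceil+1 \]
all of whose equivariant projective models satisfy \textup{(N)}. If $n\ge N(N+1)/2+\lfloor N^2/4\rfloor$, then they also satisfy \textup{(C)}.
\end{enumerate}
\end{thm}

Taking $N$ as large as possible gives the following dimensions.

\begin{center}
\begin{tabular}{lll}
Properties & Dimension & At most $n-4$ for\\ \hline
(A) & $n-\sqrt{2n}+O(\log n)$ & $n\ge36$\\
(N) & $n-\sqrt{n/2}+O(1)$ & $n\ge45$\\
(N) and (C) & $n-\sqrt{n/3}+O(1)$ & $n\ge65$
\end{tabular}
\end{center}

\noindent
A lower bound for $\ed(S_n)$ that uses only rational connectedness and the listed properties cannot exceed the corresponding dimension. This falls short of answering the central question: we do not determine any new value of $\ed(S_n)$.

Buhler and Reichstein \cite{BR} proved that
\begin{equation}\label{eqn:BR}
\lfloor n/2\rfloor\le\ed(S_n)\le n-3 \qquad (n\ge5).
\end{equation}
Serre \cite[Proposition 3.6]{Ser} obtained $\ed(A_6)=3$ by showing that the analogue of (A) fails on rational $A_6$-surfaces. Duncan \cite{Dun} obtained $\ed(A_7)=\ed(S_7)=4$ in the same way from Prokhorov's classification \cite{Pro}. Property (N) is a form of weak versality in the sense of Duncan and Reichstein \cite{DR}. Scavia \cite{Sca} has shown that versality for all Sylow subgroups need not imply versality for the whole group.

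The closest earlier examples are the varieties $X_{n,d}\subset\bbP^{n-1}$ cut out by the first $d$ elementary symmetric polynomials. They are Fano when $d(d+1)/2<n$, so they give rationally connected $S_n$-varieties of dimension $n-\sqrt{2n}+O(1)$; see Esser, Ji and Moraga \cite{EJM}. Reichstein and Youssin \cite{RY} used fixed points to show that the vanishing of coefficients often cannot be achieved, and $X_{7,3}$ is one of the two threefolds that Duncan eliminates by (A). Theorem \ref{thm:main}(i) shows that $O(\log n)$ extra dimensions are enough to secure (A).

We obtain our varieties by letting the first $N$ coefficients move in a small family instead of setting them to zero. Treating an initial segment of the coefficients as a separate set of parameters is also the key step in the recent bound on resolvent degree by Reichstein and Scavia \cite{RS}. Our second result limits how small such a family can be for an actual compression. Write $p_j(y)=\sum_i y_i^j$.

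\begin{thm}\label{thm:trunc}
Let $N$ be even and let $n=2^eN$ with $e\ge0$. Let $y_1,\dots,y_n\in\bbC(V)$ be distinct functions with $g\cdot y_i=y_{g(i)}$ for all $g\in S_n$. Then
\[ \trdeg_\bbC\bbC\bigl(p_1(y),\dots,p_N(y)\bigr)\ge N/2 . \]
\end{thm}

By Newton's identities, this field is generated by the first $N$ coefficients of $\prod_i(T-y_i)$. The case $N=n$ is the lower bound in (\ref{eqn:BR}) for even $n$.

On the variety constructed for Theorem \ref{thm:main}(i), the first $N$ coefficients depend on at most $\lceil\log_2N\rceil+1$ parameters. So if $N\ge12$ is even and $n=2^eN\ge N(N+1)/2$, that variety satisfies (A) but is not the target of a compression. The construction for Theorem \ref{thm:main}(ii) allows $\lfloor N/2\rfloor+1$ parameters, and we do not know whether it can give the target of a compression.

\subsection*{Proof of the main theorem}

We need a variant of the ``going down'' theorem of Koll\'ar and Szab\'o \cite[Proposition A.2]{RY}. The proof is theirs, with a larger group carried along.

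\begin{prop}\label{prop:down}
Let $A$ be a central subgroup of a finite group $H$. Let $\psi:Y\dasharrow X$ be an $H$-equivariant rational map, with $Y$ smooth and $X$ projective. Suppose that $Y^A$ has an $H$-stable rationally connected component $F$. Then $X^A$ contains an $H$-stable rationally connected subvariety.
\end{prop}

\begin{proof}
We use induction on $\dim Y$. If $F=Y$, take the closure of the image of $\psi$. Otherwise blow up $F$, which is smooth. The exceptional divisor is $Y'=\bbP(\mathcal N)$, where $\mathcal N$ is the normal bundle of $F$. Since $X$ is projective, $\psi$ induces an equivariant rational map $Y'\dasharrow X$.

Let $\mathcal N_\chi$ be a non-zero eigenbundle for $A$ in $\mathcal N$. It is $H$-stable because $A$ is central. Thus $\bbP(\mathcal N_\chi)$ is an $H$-stable rationally connected component of $(Y')^A$, and the induction hypothesis applies to $Y'$.
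\end{proof}

With $Y=V$ and $F=V^A$, this shows that the target of a compression satisfies (C), and that (N) implies (A). We also use the equivariant form of Nishimura's lemma.

\begin{prop}\label{prop:nish}
Let $H\subset S_n$. Let $V\dasharrow Y$ and $Y\dasharrow X$ be $H$-equivariant rational maps, with $Y$ smooth and $X$ projective. Then there is an $H$-equivariant rational map $V\dasharrow X$.
\end{prop}

\begin{proof}
Let $K=\bbC(V)^H$, and twist $Y$ and $X$ by the $H$-torsor $\bbC(V)/K$. The $K$-points of a twist are the $H$-equivariant rational maps from $V$ to the original variety; see \cite{DR}. Nishimura's lemma \cite[Proposition A.6]{RY} says that a proper $K$-variety has a $K$-point if it receives a rational map from a variety with a smooth $K$-point.
\end{proof}

Fix $N\ge3$ and $n\ge N(N+1)/2$. Set
\[ \mu=(p_1,\dots,p_N):V\to\bbA^N, \]
and let $U\subset V$ be the open set of points with at least $N$ distinct coordinates. The complement of $U$ has dimension $N-1$, so the closure $D$ of $\mu(V\setminus U)$ is a proper subset of $\bbA^N$.

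\begin{lem}\label{lem:fibre}
Let $A\subset S_n$ be a subgroup with $b\ge N(N+1)/2$ orbits on $\{1,\dots,n\}$. Then $\mu:U^A\to\bbA^N$ is smooth. Its fibre over any $c\notin D$ is non-empty, irreducible and rationally connected.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_b$ be the sizes of the orbits. On $V^A=\bbC^b$ we have $p_j=\sum_i w_ix_i^j$. By the Vandermonde determinant, the Jacobian matrix of $p_1,\dots,p_N$ has rank $N$ wherever the $x_i$ take at least $N$ distinct values. This proves smoothness.

Let $c\notin D$, and let $Z\subset\bbP^b$ be defined by
\[ \sum_i w_ix_i^j=c_jt^j \qquad (j=1,\dots,N). \]
The open subset $t\ne0$ of $Z$ is the fibre in question. At a point of $Z$ with $t=0$, the $x_i$ take more than $N$ distinct non-zero values. Otherwise, after collecting equal values, we would have a solution in positive integers to an invertible homogeneous Vandermonde system.

Therefore $Z$ and $Z\cap\{t=0\}$ are smooth complete intersections, of dimensions $b-N>0$ and $b-N-1$. In particular $Z$ is connected and the fibre is dense in it. By adjunction,
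\[ \omega_Z=\mathcal O_Z\bigl(N(N+1)/2-b-1\bigr). \]
So $Z$ is a smooth Fano variety, and such varieties are rationally connected \cite{Cam,KMM}.
\end{proof}

Say that a subgroup $H\subset S_n$ has \emph{width at most $s$} if there are an $H$-equivariant rational map $\phi:V\dasharrow U$, an $H$-invariant rational map $\pi:V\dasharrow\bbG_m^s$, and a morphism $\beta:\bbG_m^s\to\bbA^N$ such that $\mu\circ\phi=\beta\circ\pi$.

\begin{prop}\label{prop:construct}
For each $s$ there is a smooth, faithful, rationally connected $S_n$-variety $Y$ of dimension $n-N+s+1$ with the following properties.
\begin{enumerate}
\item[(a)] For every subgroup $H$ of width at most $s$, there is an $H$-equivariant rational map $V\dasharrow Y$.
\item[(b)] For every subgroup $A$ with at least $N(N+1)/2$ orbits, $Y^A$ is non-empty, irreducible and rationally connected.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H_1,\dots,H_q$ be the subgroups of width at most $s$, with corresponding maps $\phi_k,\pi_k,\beta_k$. Let $\beta_0:\bbG_m^s\to\bbA^N$ be constant with value outside $D$. Choose polynomials $L_0,\dots,L_q$ in one variable with $L_k(l)=\delta_{kl}$ for $0\le k,l\le q$. On $B=\bbA^1\times\bbG_m^s$ define
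\[ \beta(\lambda,u)=\sum_{k=0}^qL_k(\lambda)\beta_k(u), \]
and put
\[ Y=\{(z,y)\in B\times U : \beta(z)=\mu(y)\}. \]
The group $S_n$ acts through the second factor.

Let $A$ be as in (b). By Lemma \ref{lem:fibre}, the map $Y^A\to B$ is smooth, so every component of $Y^A$ dominates $B$. The open set $\beta^{-1}(\bbA^N\setminus D)$ is non-empty by the choice of $\beta_0$. Over it the fibres are non-empty, irreducible and rationally connected. Hence $Y^A$ is irreducible. A variety fibred over a rationally connected base with rationally connected general fibre is rationally connected \cite[Corollary 1.3]{GHS}. This proves (b).

Taking $A=1$, we see that $Y$ is smooth and rationally connected of the stated dimension. No point of $U$ is fixed by $A_n$, and $n\ge6$, so the action is faithful. Finally, the map
\[ v\mapsto\bigl((k,\pi_k(v)),\phi_k(v)\bigr) \]
is $H_k$-equivariant and takes values in $Y$. This proves (a).
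\end{proof}

It remains to bound the widths. The point is that a single orbit, together with constants on the other orbits, supplies $N$ distinct values.

\begin{lem}\label{lem:width}
Let $H\subset S_n$ have $b$ orbits, and let $\Omega$ be an orbit of size $m$ with $m+b>N$.
\begin{enumerate}
\item[(i)] If $H$ is abelian, then $H$ has width at most $\lceil\log_2N\rceil$.
\item[(ii)] If $m=1$, or if the image $\overline H$ of $H$ in $\operatorname{Sym}(\Omega)$ has non-trivial centre, then $H$ has width at most $\lfloor N/2\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m=1$, then $b\ge N$. In both cases we take $\phi$ constant, with a different value on each orbit.

Suppose $m>1$. In each case we will choose an $H$-stable subspace $W\subset\bbC^\Omega$ on which no coordinate vanishes identically. We define $\phi$ on the coordinates in $\Omega$ by an equivariant linear projection $V\to W$, and on the other $b-1$ orbits by distinct constants. Then $\phi$ maps generically into $U$ provided that the coordinates restrict to at least $\min(m,N)$ distinct linear forms on $W$. Note also that $\pi$ can always be padded with constant coordinates, so it is enough to produce a torus of dimension at most the stated bound.

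\smallskip\noindent
{\bf Case (i):} Identify $\Omega$ with $\overline H$. Choose characters $\chi_1,\dots,\chi_r$ of $\overline H$ so that each is non-trivial on the common kernel of the earlier ones. Stop when the common kernel is trivial or $r=\lceil\log_2N\rceil$. The common kernel then has index at least $\min(m,N)$.

Let $W$ consist of the functions $\sum_kt_k\chi_k$ on $\Omega$. The number of distinct coordinate forms on $W$ is the index of the common kernel. The group $H$ acts by translations on the torus $T=\{t_1\cdots t_r\ne0\}\subset W$, and $\mu\circ\phi$ factors through a morphism on $T/H\simeq\bbG_m^r$. This gives $\pi$ and $\beta$.

\smallskip\noindent
{\bf Case (ii):} Let $c$ be a central element of $\overline H$ of prime order $\ell$. Its set of fixed points in $\Omega$ is $H$-stable, hence empty. Let $\zeta$ be a primitive $\ell$th root of unity and put
\[ W=\{x\in\bbC^\Omega : x_{c(i)}=\zeta x_i \text{ for all } i\in\Omega\}. \]
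The $m$ coordinate forms on $W$ are non-zero and distinct. For $x\in W$ we have $p_j(x)=\zeta^jp_j(x)$, so $p_j(x)=0$ unless $\ell$ divides $j$.

Thus $\mu\circ\phi$ takes values in an affine subspace of dimension $\lfloor N/\ell\rfloor\le\lfloor N/2\rfloor$. Choose affine coordinates on this subspace, none of which vanishes identically on the image. They define $\pi$, and $\beta$ is the resulting inclusion of a torus into $\bbA^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that some $b'$ of the orbits of $H$ together contain more than $N^2/4$ points, and let $m$ be the largest of their sizes. Then
\begin{equation}\label{eqn:amgm}
m+b'\ge2\sqrt{mb'}>N .
\end{equation}
Since $n>N^2/4$, a largest orbit of any subgroup satisfies the hypothesis of Lemma \ref{lem:width}.

\smallskip\noindent
{\bf Part (i):} Take $Y$ from Proposition \ref{prop:construct} with $s=\lceil\log_2N\rceil$, and let $X$ be an equivariant projective model of $Y$. Every abelian subgroup $A$ has width at most $s$. By Propositions \ref{prop:construct}(a) and \ref{prop:nish}, there is an $A$-equivariant rational map $V\dasharrow X$. By Proposition \ref{prop:down}, $A$ fixes a point of $X$.

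\smallskip\noindent
{\bf Part (ii):} Take $Y$ with $s=\lfloor N/2\rfloor$, and again let $X$ be an equivariant projective model. A non-trivial nilpotent group has non-trivial centre, so every nilpotent subgroup has width at most $s$. As before, this gives (N).

Now assume $n\ge N(N+1)/2+\lfloor N^2/4\rfloor$. Let $A$ be abelian, with centralizer $H$. The set of points moved by $A$ is a union of $H$-orbits, and on each of them $A$ induces a non-trivial central subgroup of the image of $H$.

If $A$ moves more than $N^2/4$ points, then $H$ has width at most $s$ by (\ref{eqn:amgm}) and Lemma \ref{lem:width}(ii). So there is an $H$-equivariant rational map $V\dasharrow X$, and we apply Proposition \ref{prop:down} with $F=V^A$.

Otherwise $A$ fixes at least $N(N+1)/2$ points. Then $Y^A$ is irreducible and rationally connected by Proposition \ref{prop:construct}(b), and we apply Proposition \ref{prop:down} to $Y\dasharrow X$ with $F=Y^A$. This proves (C).
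\end{proof}

\subsection*{Proof of Theorem \ref{thm:trunc}}

Write $N=2m$ and $n=2^rm$, where $r=e+1\ge1$. Index the coordinates by
\[ I_r=\{1,\dots,m\}\times\{\pm1\}^r, \]
and number the entries of an index from $0$ to $r$. The \emph{blocks} $\Omega_1,\dots,\Omega_m$ are the subsets of $I_r$ on which entry $0$ is constant. For $i\ne i'$, let $\delta(i,i')$ be the first position in which $i$ and $i'$ differ.

Let $H_r$ be the group of permutations of $I_r$ preserving $\delta$. It is transitive on $I_r$, and on the ordered pairs with a given value of $\delta$. The involution $z$ that changes the last sign of every index is central in $H_r$.

In this section $V$ may be any linear representation of $H_r$. Put $F=\bbC(V)$. A family $(u_i)_{i\in I_r}$ in $F$ is \emph{equivariant} if $g\cdot u_i=u_{g(i)}$ for all $g\in H_r$. We will prove the bound for every equivariant family of distinct functions. The next lemma adapts the familiar leading monomial argument for abelian groups; compare \cite[Theorem 6.1]{BR}.

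\begin{lem}\label{lem:mono}
Let $(u_i)$ be a non-zero equivariant family with sum zero on each block.
\begin{enumerate}
\item[(i)] The $m$ functions $\sum_{i\in\Omega_v}u_i^2$ are algebraically independent over $\bbC$.
\item[(ii)] If $u_{z(i)}=-u_i$ for all $i$, then $p_2(u),p_4(u),\dots,p_{2m}(u)$ are algebraically independent over $\bbC$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\subset H_r$ be an elementary abelian $2$-group. Diagonalize $A$ on $V$ and order monomials lexicographically. Each $f\in F^\times$ then has a leading Laurent monomial $\lm(f)$. If $f$ is an eigenvector for $A$, then so is $\lm(f)$, with the same character.

Monomials with independent characters are multiplicatively independent, since a primitive relation among them would be non-trivial modulo $2$. Functions with multiplicatively independent leading monomials are algebraically independent.

For (i), let $A=(\{\pm1\}^r)^m$, with the $v$th factor acting on $\Omega_v$ by multiplication. For a character $\chi$ of $\{\pm1\}^r$, put $\hat u_{v,\chi}=\sum_{i\in\Omega_v}\chi(i)u_i$. Then $\hat u_{v,1}=0$ and
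\[ \sum_{i\in\Omega_v}u_i^2=2^{-r}\sum_{\chi\ne1}\hat u_{v,\chi}^2 . \]
By transitivity every $u_i$ is non-zero, so some $\hat u_{v,\chi}$ is non-zero. The non-zero $\hat u_{v,\chi}$ have distinct characters, hence distinct leading monomials. So the leading monomial of the sum is $M_v^2$, where $M_v$ has a non-trivial character of the $v$th factor of $A$. The $M_v$ are multiplicatively independent, and (i) follows.

For (ii), let $A$ be generated by the $n/2\ge m$ transpositions exchanging $i$ and $z(i)$. Choose one $u_i$ from each pair. These functions have independent characters, so their leading monomials $M_1>\dots>M_{n/2}$ are multiplicatively independent. The $k$th elementary symmetric function of their squares has leading monomial $(M_1\cdots M_k)^2$. Hence the first $m$ of these symmetric functions are algebraically independent, and Newton's identities give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
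Let $(y_i)$ be an equivariant family of distinct functions, and put $E=\bbC(p_1(y),\dots,p_{2m}(y))$. We show that $\trdeg_\bbC E\ge m$ by induction on $r$. Subtracting the mean from every $y_i$ replaces $E$ by a subfield, so we may assume $\sum y_i=0$. If $m=1$, we are done by Lemma \ref{lem:mono}(i). Assume $m\ge2$.

Write $V=V^+\oplus V^-$ for the eigenspaces of $z$. The substitution $f(v^+,v^-)\mapsto f(v^+,\varepsilon v^-)$ is an $H_r$-equivariant embedding $F\subset F((\varepsilon))$. Let $\nu$ be the $\varepsilon$-adic valuation. We use two facts.
\begin{enumerate}
\item[(1)] The involution $z$ multiplies the coefficient of $\varepsilon^d$ in $f(v^+,\varepsilon v^-)$ by $(-1)^d$.
\item[(2)] Elements of $F((\varepsilon))$ are algebraically independent over $\bbC$ if their leading coefficients are. Indeed, the terms of lowest valuation in a relation would give a relation among the leading coefficients.
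\end{enumerate}

By transitivity, $\nu(y_i-y_{i'})$ depends only on $h=\delta(i,i')$; call it $d_h$. If $\delta(i,i')>h$, there is an index $i''$ with $\delta(i,i'')=\delta(i',i'')=h$. The ultrametric inequality therefore gives
\[ d_0\le d_1\le\dots\le d_r . \]
Since $\sum y_i=0$, we also have $\nu(y_i)\ge d_0$.

\smallskip\noindent
{\bf Case $d_0=d_1$:} Let $h\ge1$ be maximal with $d_h=d_0$, and let $u_i\in F$ be the coefficient of $\varepsilon^{d_0}$ in $y_i$. The family $(u_i)$ is equivariant, and for $i\ne i'$ we have $u_i=u_{i'}$ exactly when $\delta(i,i')>h$. Also $\nu(p_j(y))\ge jd_0$, and the coefficient of $\varepsilon^{jd_0}$ in $p_j(y)$ is $p_j(u)$. By (2), it suffices to find $m$ algebraically independent functions among $p_1(u),\dots,p_{2m}(u)$.

If $h<r$, then $(u_i)$ is a family of distinct functions indexed by $I_h$, each repeated $2^{r-h}$ times. It is equivariant for the subgroup $H_h\subset H_r$ that leaves the last $r-h$ signs unchanged. The induction hypothesis applies.

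If $h=r$, as is automatic when $r=1$, then $u_{z(i)}\ne u_i$. By (1), $u_{z(i)}=-u_i$, and Lemma \ref{lem:mono}(ii) applies.

\smallskip\noindent
{\bf Case $d_0<d_1$:} Let $R=F[[\varepsilon]]$ and $\eta=\varepsilon^{d_1-d_0}$. Taking the mean on each block, we can write
\[ y_i=\varepsilon^{d_0}(c_v+\eta u_i)\quad(i\in\Omega_v),\qquad \sum_{i\in\Omega_v}u_i=0, \]
with $c_v,u_i\in R$. The $c_v$ have distinct residues in $F$. The residues $\bar u_i$ form a non-zero equivariant family with sum zero on each block.

We now replace each block by two points without changing the first $2m$ power sums, up to a constant factor. More precisely, we look for $a_v,b_v\in R$ such that the elements $w_v^\pm=c_v+\eta(a_v\pm\sqrt{b_v})$ satisfy
\begin{equation}\label{eqn:quad}
2^{r-1}\sum_v\bigl(Q(w_v^+)+Q(w_v^-)\bigr)=\sum_v\sum_{i\in\Omega_v}Q(c_v+\eta u_i)
\end{equation}
for every polynomial $Q$ of degree at most $2m$.

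The differences $c_v-c_{v'}$ are units for $v\ne v'$. Applying the Chinese remainder theorem to derivatives, we find $P_v,Q_v\in R[T]$ of degree at most $2m$ such that, for every $v'$,
\begin{align*}
P_v(T)&\equiv P_v(c_{v'})+\delta_{vv'}(T-c_{v'}) &&\pmod{(T-c_{v'})^3},\\
Q_v(T)&\equiv Q_v(c_{v'})+\delta_{vv'}(T-c_{v'})^2 &&\pmod{(T-c_{v'})^3}.
\end{align*}
Together with $1$, these form a basis of the polynomials of degree at most $2m$ over $F((\varepsilon))$.

Equation (\ref{eqn:quad}) holds for $Q=1$. For $Q=P_v$ and $Q=Q_v$, the terms $Q(c_{v'})$ cancel. After dividing by $\eta$ and $\eta^2$ respectively, we obtain $2m$ polynomial equations over $R$ in the unknowns $a_v,b_v$. Modulo $\varepsilon$ they read
\[ 2^ra_v=0,\qquad 2^r(a_v^2+b_v)=\sum_{i\in\Omega_v}\bar u_i^2 . \]
This system has a solution with invertible Jacobian matrix. By Hensel's lemma, (\ref{eqn:quad}) has a solution in $R$ in which $b_v$ has residue $2^{-r}\sum_{i\in\Omega_v}\bar u_i^2$.

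By (\ref{eqn:quad}), the first $2m$ power sums of the $2m$ elements $\varepsilon^{d_0}w_v^\pm$ lie in $E$. So these elements are algebraic over $E$, and so are
\[ \tfrac14\bigl(\varepsilon^{d_0}w_v^+-\varepsilon^{d_0}w_v^-\bigr)^2=\varepsilon^{2d_1}b_v\qquad(v=1,\dots,m). \]
By Lemma \ref{lem:mono}(i) and (2), the latter are algebraically independent over $\bbC$. Hence $\trdeg_\bbC E\ge m$.
\end{proof}

\end{document}
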